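\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}
\title{An elementary proof of the Nakai--Moishezon theorem\\ for classes of type $(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{defi}[prop]{Definition}
\newenvironment{prv}{\paragraph{Proof}}{\hfill$\square$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\rmax}{\widetilde{\max}}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex projective manifold and let $\alpha\in H^{1,1}(X,\R)$ satisfy $\alpha^d\cdot V>0$ for all irreducible subvarieties $V$, where $d=\dim V$.

Eyssidieux showed that $\alpha$ is K\"ahler under an additional hypothesis involving $\pi_1(X)$, which Demailly and P\u aun later removed. This note gives a short proof of the general statement. It needs no resolution of singularities, no $L^2$ method, and neither Yau's theorem nor Demailly's regularization theorem.
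\end{abstract}

The classical theorem of Nakai and Moishezon recognizes an ample line bundle by its intersection numbers with subvarieties. Campana and Peternell \cite{CP} extended it to $NS(X)\otimes\R$. On surfaces, Buchdahl \cite{Buc} and Lamari \cite{Lam} extended it to all real $(1,1)$-classes.

In any dimension, Eyssidieux \cite[Th\'eor\`eme 1]{Eys} proved the criterion for the classes of $H^2(\pi_1(X),\R)^{1,1}+NS(X)\otimes\R$, and for limits of such classes in smooth projective families. His tool is $L^2$ index theory on the universal cover. These are all real $(1,1)$-classes on $X$, so his theorem is contained in the following one, due to Demailly and P\u aun \cite{DP}.

\begin{theo}\label{main}
Let $X$ be a complex projective manifold. A class $\alpha\in H^{1,1}(X,\R)$ is K\"ahler if and only if $\alpha^d\cdot V>0$ for every irreducible subvariety $V\subset X$ of dimension $d\ge1$.
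\end{theo}

The simplest proof known to us is that of \cite{DP}, as shortened by Chiose \cite{Chi} and Popovici \cite{Pop}. See \cite{Tos} for a survey, and \cite{Vu} for a recent account of the induction. That proof has four steps.
\begin{enumerate}
\item A subvariety is desingularized by Hironaka's theorem.
\item A K\"ahler current is produced on the resolution by Yau's theorem.
\item This current is given analytic singularities by Demailly's regularization theorem \cite{D92}, which rests on the Ohsawa--Takegoshi theorem.
\item A K\"ahler form on the singular set is extended, stratum by stratum, to a neighbourhood, and is glued to the current.
\end{enumerate}
The variants developed for other equations \cite{Che,DaP,Son} replace the third step by Siu's theorem \cite{Siu} and a patching of local convolutions. Can one do without these deep theorems?

We show that one can. We work on an affine open subset $\Om$ of the subvariety which is \'etale over $\C^d$, so that the singularities never enter. On $\Om$, the current is a limit of envelopes (Section 3). Polynomial interpolation shows that its large Lelong numbers lie on a hypersurface (Section 2.1). It is then smoothed by one ordinary convolution (Section 2.2). Apart from basic algebraic geometry and basic properties of plurisubharmonic functions, we use only the local facts of Bedford--Taylor theory stated in Section 1.3. Projectivity is essential to the method, which does not give the theorem of \cite{DP} for non-projective K\"ahler manifolds.

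Several ideas are borrowed. The induction and the passage to the boundary of the K\"ahler cone follow \cite{DP}, and the gluing by a maximum goes back to \cite{Pau,Eys}. The envelopes of Section 3 and the bound on their mass are those of Witt Nystr\"om \cite{WN}, in a form he credits to Boucksom. We adapt them to $\Om$, and avoid the results on regularity of envelopes and continuity of the volume used there. That small Lelong numbers do not obstruct gluing is an idea of G.~Chen \cite{Che}, building on \cite{BK}. Proposition \ref{lelong} is a weak form of theorems of Bombieri \cite{Bom} and Siu \cite{Siu}, which are proved by $L^2$ estimates. Related counts of Lelong numbers appear in \cite{Com} and, for direct images, in \cite{D82}. We have not found elsewhere the proof of Proposition \ref{lelong} given here, or the use of a single \'etale chart in place of resolution and regularization.

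\section{Forms and potentials on a subvariety}

Embed $X$ in $\PP^n$. We put $dd^c=\frac i\pi\partial\bar\partial$. Let $\omega$ be the Fubini--Study form, equal to $\frac12dd^c\log(1+|x|^2)$ on $\C^n$, and let $h$ be its class. Algebraic subsets are closed and reduced. The letter $\theta$ always denotes a smooth closed real $(1,1)$-form on $X$, and $C$ denotes a constant which may vary.

\subsection{Classes that are K\"ahler along a subset}

\begin{defi}
Let $Z\subset X$ be an algebraic subset. A form is \emph{positive along $Z$} if it is positive definite on $T_xX$ for all $x\in Z$. The class $[\theta]$ is \emph{K\"ahler along $Z$} if $\theta+dd^c\psi$ is positive along $Z$ for some $\psi\in C^\infty(X)$.
\end{defi}

By the $dd^c$-lemma, this property depends only on the class. The next lemma is standard.

\begin{lem}\label{normal}
If $\theta$ is positive definite on the Zariski tangent space $T_xZ$ for every $x\in Z$, then $[\theta]$ is K\"ahler along $Z$.
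\end{lem}

\begin{prv}
Let $P_l$ be homogeneous generators of the ideal of $Z$, and put $\rho([\xi])=\sum_l|P_l(\xi)|^2/|\xi|^{2\deg P_l}$. At a point $x\in Z$, the form $dd^c\rho$ is semipositive with kernel $T_xZ$. The unit sphere bundle of $TX|_Z$ is compact, so $\theta+A\,dd^c\rho$ is positive along $Z$ for large $A$.
\end{prv}

\subsection{\'Etale coordinates}\label{chart}

Let $Z\subset X$ be an algebraic subset, and $V$ an irreducible component of $Z$ of dimension $d\ge1$. The notation introduced here is kept until the end of Section 3.

After a unitary change of coordinates, $V$ does not meet $\{\xi_0=\dots=\xi_d=0\}$. The projection of $V$ to $\PP^d$ is then finite. In the chart $\xi_0=1$ it reads $\pi(x)=z=(x_1,\dots,x_d)$, and
\begin{equation}\label{proper}
|x|\le C(1+|z|)\qquad\text{on }V\cap\C^n .
\end{equation}
Choose a nonzero polynomial $p(z)$ vanishing on the images in $\C^d$ of the singular locus of $V$, of the ramification locus of $\pi$, and of the intersections of $V$ with the other components of $Z$. Put
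$$\Om=\{x\in V\cap\C^n:\ p(z)\ne0\}.$$
This is a connected affine manifold, Zariski open in $Z$. The map $\pi:\Om\to\C^d\setminus\{p=0\}$ is an unramified covering with finitely many sheets, say $s$. For $m=1+\deg p$, define on $\Om$
$$g=\frac1m\log|p(z)|-\frac12\log(1+|x|^2).$$
Then
\begin{equation}\label{g}
dd^cg=-\omega,\qquad 1+|x|+|p(z)|^{-1}\le Ce^{-mg}.
\end{equation}
In particular the sets $\{g\ge-t\}$ are compact. Multiplying $p$ by a small constant, we arrange that $g\le-1$.

We use $z$ as local coordinates on $\Om$, and so regard $(1,1)$-forms on $\Om$ as Hermitian matrices. If the segment from $z$ to $z+\zeta$ avoids $\{p=0\}$, we write $x\oplus\zeta$ for the endpoint of its lift starting at $x$.

\begin{lem}\label{shift}
Let $\gamma$ be a smooth real $(1,1)$-form on $X$ and let $\e>0$. There is $b>0$ such that, for $x\in\Om$ and $|\zeta|\le e^{bg(x)}$, the point $x\oplus\zeta$ is defined and
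$$\gamma(x\oplus\zeta)<\gamma(x)+\e\,\omega(x).$$
\end{lem}

\begin{prv}
Put $R=e^{-g}\ge2$, and call a function on $\Om$ \emph{moderate} if it is bounded by a power of $R$. Regular functions on $\Om$ are polynomials in $x$ and $1/p$, so they are moderate by (\ref{g}). As $\pi$ is \'etale, this applies to all derivatives of the $x_l$ with respect to $z$.

Extend $\gamma$ to a smooth form on $\PP^n$. Its coefficients on $\C^n$ and their derivatives are bounded, because the $\partial/\partial x_l$ extend to vector fields on $\PP^n$. By the chain rule, the first derivatives of the matrix of $\gamma|_\Om$ are moderate. The inverse of the least eigenvalue of $\omega|_\Om$ is also moderate, since $\omega\ge\frac12(1+|x|^2)^{-2}dd^c|z|^2$.

Let $b$ be large and $|\zeta|\le R(x)^{-b}$. Since $1/p$ and $1+|z|$ are moderate, we have $|p(z+\zeta)|\ge|p(z)|/2$. Hence $x\oplus\zeta$ is defined, and (\ref{proper}) gives $R(x\oplus\zeta)\le CR(x)$. By the mean value inequality there is $a$, independent of $b$, $x$ and $\zeta$, such that
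$$\|\gamma(x\oplus\zeta)-\gamma(x)\|\le R(x)^{a-b},\qquad\omega(x)\ge R(x)^{-a}\,\mathrm{Id}.$$
It remains to take $b>2a$ with $2^{2a-b}<\e$.
\end{prv}

\subsection{Plurisubharmonic functions}\label{psh}

A function $u$ on $\Om$ is \emph{$\theta$-psh} if its sum with any local potential of $\theta$ is plurisubharmonic (psh) and locally integrable. We write $\theta_u=\theta+dd^cu$.

The Lelong number $\nu(u,x)$ is the largest $c\ge0$ such that $u\le c\log|z-\pi(x)|+O(1)$ near $x$. Let $\varphi$ be psh. The supremum of $\varphi$ on the ball of centre $x$ and radius $e^r$ is a convex function of $r$, whose slope tends to $\nu(\varphi,x)$ as $r\to-\infty$. The same holds for the value at $x$ of the convolution of $\varphi$ with a radial kernel at scale $e^r$. See \cite[I.5 and III.6]{Dem}.

Fix a smooth convex function $\kappa$ on $\R$ with $\kappa(t)=|t|$ for $|t|\ge1$, and put $\rmax(u,v)=\frac12(u+v+\kappa(u-v))$. This equals $\max(u,v)$ where $|u-v|\ge1$. For smooth $u$ and $v$, the form $\theta_{\rmax(u,v)}$ dominates at each point a convex combination of $\theta_u$ and $\theta_v$.

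For locally bounded $\theta$-psh functions $u,v$, Bedford and Taylor define the positive measures $\theta_u^d$ and $\theta_v^d$, as well as mixed products, which are positive and multilinear. We need three facts \cite[Chapter 3]{GZ}, \cite[Proposition 9.1]{BT}.
\begin{itemize}
\item[(S)] \emph{Stokes' formula.} If $u=v$ outside a compact subset of $\Om$, then $\int_\Om\theta_u^d=\int_\Om\theta_v^d$.
\item[(M)] \emph{Maximum inequality.} $\theta_{\max(u,v)}^d\ge\mathbf 1_{\{u\ge v\}}\theta_u^d+\mathbf 1_{\{u<v\}}\theta_v^d$.
\item[(B)] \emph{Balayage.} Let $B\Subset B'$ be balls in $\C^d$ and let $\varphi$ be bounded and psh on $B'$. There is a psh function $\tilde\varphi\ge\varphi$ on $B'$, equal to $\varphi$ outside $B$, with $(dd^c\tilde\varphi)^d=0$ on $B$.
\end{itemize}
Finally, recall that $\int_\Om\theta^d=[\theta]^d\cdot V$.

\section{Smoothing of a strictly positive current}

\subsection{Upper level sets of Lelong numbers}

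Let $u\le0$ be $\theta$-psh on $\Om$. Choose $A>0$ with $\theta\le A\omega$ on $X$. The function
\begin{equation}\label{phi}
\varphi=u+\tfrac A2\log(1+|x|^2)
\end{equation}
is psh on $\Om$ and has the same Lelong numbers as $u$. By (\ref{proper}), it satisfies $\varphi\le A\log(1+|z|)+C$.

\begin{prop}\label{lelong}
For every $c>0$, the set $E=\{x\in\Om:\nu(u,x)\ge c\}$ is not Zariski dense in $\Om$.
\end{prop}

\begin{prv}
Suppose that it is dense, so that no nonzero polynomial vanishes on $\pi(E)$. Fix $k\ge1$. The polynomials on $\C^d$ of degree less than $k$ form a space of dimension
$$N=\binom{k-1+d}{d}\ge\frac{k^d}{d!}.$$
There are points $a_1,\dots,a_N\in E$ such that the evaluations at the points $b_i=\pi(a_i)$ form a basis of its dual. Let $Q_j$ be the polynomial of degree less than $k$ which agrees with $z_j^k$ at every $b_i$, and put
$$F=(z_1^k-Q_1,\dots,z_d^k-Q_d):\C^d\to\C^d.$$
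Then $F(b_i)=0$ for all $i$, and $|z|^k\le C(1+|F(z)|)$. Thus $F$ is finite, and its fibres have at most $k^d$ points by B\'ezout's theorem.

Outside the proper algebraic subset $S=F(\{p\det F'=0\})$, the map $F\circ\pi:\Om\to\C^d$ is an unramified covering with at most $sk^d$ sheets. So
$$w(y)=\sum_{F(\pi(x))=y}\varphi(x)$$
is psh on $\C^d\setminus S$. Each term is at most $\frac Ak\log(1+|y|)+C$, whence
\begin{equation}\label{infty}
w(y)\le Ask^{d-1}\log(1+|y|)+C.
\end{equation}
In particular $w$ extends to a psh function on $\C^d$, not identically $-\infty$.

Let $\mu_i=\dim\mathcal O_{\C^d,b_i}/(F)$ be the multiplicity of $F$ at $b_i$. The $\mu_i$-th power of the maximal ideal lies in $(F)$, so $|z-b_i|^{\mu_i}\le C|F(z)|$ near $b_i$. A small $y\notin S$ has exactly $\mu_i$ preimages near $a_i$, and at each of them
$$\varphi\le c\log|z-b_i|+C\le\frac c{\mu_i}\log|y|+C.$$
The other terms of $w(y)$ are bounded above. Therefore
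\begin{equation}\label{zero}
w(y)\le Nc\log|y|+C\qquad\text{near }0.
\end{equation}
The function $r\mapsto\sup_{|y|<e^r}w$ is convex. Its slope is at least $Nc$ at $-\infty$ by (\ref{zero}), and at most $Ask^{d-1}$ at $+\infty$ by (\ref{infty}). Hence $ck^d/d!\le Ask^{d-1}$, which is false for large $k$.
\end{prv}

\subsection{Gluing lemma}

\begin{lem}\label{glue}
Assume that $[\theta]$ is K\"ahler along every proper algebraic subset of $Z$. Assume also that there are $\e>0$ and a $\theta$-psh function $u\le0$ on $\Om$ with $\theta_u\ge2\e\omega$. Then $[\theta]$ is K\"ahler along $Z$.
\end{lem}

\begin{prv}
Let $b$ be given by Lemma \ref{shift} for $\gamma=\theta-2\e\omega$ and $\e$, and put $c=\e/(3b)$. By Proposition \ref{lelong}, some proper algebraic subset $Y$ of $Z$ contains $Z\setminus\Om$ and all the points where $\nu(u,\cdot)\ge c$. Choose $\psi\in C^\infty(X)$ with $\theta_\psi>0$ on an open neighbourhood $U$ of $Y$ in $X$. Then $K=Z\setminus U$ is a compact subset of $\Om$ on which $\nu(u,\cdot)<c$.

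Let $\sigma$ be a smooth radial probability density supported in the unit ball of $\C^d$. Take $t$ so large that $\Om_t=\{g>-t\}$ contains $K$, and put $\delta=e^{-bt}$. By Lemma \ref{shift} we can define on $\Om_t$
$$u_\delta(x)=\int u(x\oplus\delta\zeta)\,\sigma(\zeta)\,d\lambda(\zeta),\qquad v=u_\delta+\e g.$$
Locally $u_\delta$ is an ordinary convolution, so it is smooth. From $dd^cu\ge-\gamma$ and Lemma \ref{shift} we get $dd^cu_\delta>-\gamma-\e\omega=-\theta+\e\omega$. Thus
\begin{equation}\label{upper}
\theta_v>0\quad\text{and}\quad v\le\e g\qquad\text{on }\Om_t.
\end{equation}

Next we bound $v$ from below on $K$. Let $\varphi$ be as in (\ref{phi}), and let $x\in K$. Since $\nu(\varphi,x)<c$, there is $r_0\ll0$ such that $\varphi_{e^{r_0+1}}-\varphi_{e^{r_0}}<c$ at $x$, hence on a neighbourhood of $x$. On that neighbourhood, convexity gives $\varphi_{e^r}\ge\varphi_{e^{r_0}}+c(r-r_0)$ for all $r\le r_0$. As $K$ is compact and $\varphi-u$ is smooth, we obtain, for large $t$,
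\begin{equation}\label{lower}
v\ge c\log\delta-C=-\e t/3-C\qquad\text{on }K,
\end{equation}
with $C$ independent of $t$.

Fix $t$ large. The function $v+\e t/2-\psi$ is greater than $1$ near $K$ by (\ref{lower}). It is less than $-1$ on $\{-t<g<1-t\}$ by (\ref{upper}). Therefore
$$\chi=\rmax(v+\e t/2-\psi,\,0)$$
extends by zero to a smooth function with compact support in $\Om$. The function $\psi+\chi$ equals $v+\e t/2$ near $K$. It equals $\rmax(v+\e t/2,\psi)$ on $\Om_t\cap U$, and $\psi$ near $\Om\setminus\Om_t\subset U$. So $\theta_{\psi+\chi}>0$ on $\Om$.

Since $\Om$ is a closed submanifold of $X\setminus(Z\setminus\Om)$, we can extend $\chi$ to a smooth function on $X$ vanishing near $Z\setminus\Om$. Then $\theta_{\psi+\chi}$ is positive definite on $T_xZ$ for $x\in\Om$, and on all of $T_xX$ for $x\in Z\setminus\Om$. Lemma \ref{normal} applies.
\end{prv}

\section{Existence of a strictly positive current}

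\begin{prop}\label{big}
Let $\theta$ be positive along $V$, and let $\e>0$ satisfy
$$\int_\Om(\theta+\e\omega)^d<2\int_\Om\theta^d.$$
Then there is a $\theta$-psh function $u\le0$ on $\Om$ with $\theta_u\ge\e\omega$.
\end{prop}

\begin{prv}
For $j\ge1$, put $g_j=\max(g,-j)$, which is $\omega$-psh, and
$$u_j=\sup\{v:\ v\text{ is $\theta$-psh on }\Om,\ v\le\e g_j\}.$$
The constant $-\e j$ is a competitor, so $u_j$ is bounded. Since $g_j$ is continuous, the upper semicontinuous regularization of $u_j$ is also a competitor, so $u_j$ is $\theta$-psh. The sequence $(u_j)$ decreases. We must show that its limit is not identically $-\infty$. Put
$$\Gamma_j=\{u_j=\e g_j\},\qquad\mu_j=(\theta+\e\omega+\e\,dd^cg_j)^d.$$

\emph{The measure $\theta_{u_j}^d$ has mass at least $\int_\Om\theta^d$.} For small $\eta>0$ we have $\theta\ge\eta\omega$ on $\Om$, so $\eta g+T$ is $\theta$-psh for every constant $T$. The function $\max(u_j,\eta g+T)$ equals $u_j$ outside a compact set. By (S) and (M),
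$$\int_\Om\theta_{u_j}^d\ge\int_{\{u_j<\eta g+T\}}(\theta-\eta\omega)^d.$$
Let $T\to\infty$, and then $\eta\to0$.

\emph{We have $\theta_{u_j}^d\le\mathbf 1_{\Gamma_j}\mu_j$.} Let $x\notin\Gamma_j$, and write $\theta=dd^c\rho$ near $x$. By semicontinuity there is a ball $B'$ around $x$ with $\sup_{B'}(u_j+\rho)<\inf_{B'}(\e g_j+\rho)$. Apply (B) to $u_j+\rho$ on a smaller ball around $x$. By the maximum principle, the modified function stays below $\sup_{B'}(u_j+\rho)$. It therefore yields a competitor which is at least $u_j$, hence equal to $u_j$. So $\theta_{u_j}^d$ vanishes outside $\Gamma_j$. On $\Gamma_j$ we have
$$\theta_{u_j}^d\le(\theta+\e\omega+dd^cu_j)^d\le\mu_j,$$
where the second inequality is (M) for the form $\theta+\e\omega$ and the functions $u_j\le\e g_j$.

\emph{Conclusion.} By hypothesis there is a compact set $K\subset\Om$ with
$$\int_\Om(\theta+\e\omega)^d-\int_K\theta^d<\int_\Om\theta^d.$$
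By (S), the total mass of $\mu_j$ is $\int_\Om(\theta+\e\omega)^d$. For large $j$ we have $g_j=g$ near $K$, so $\mu_j=\theta^d$ there by (\ref{g}). Combining this with the two claims above,
$$\mu_j(\Om\setminus K)<\int_\Om\theta^d\le\mu_j(\Gamma_j).$$
Hence $\Gamma_j$ meets $K$. The compact sets $K\cap\{u_j\ge\e\min_Kg\}$ are thus nonempty and decreasing, so they have a common point. As $\Om$ is connected, $u_\infty=\lim u_j$ is $\theta$-psh. Since $u_\infty\le\e g$, the function $u=u_\infty-\e g$ satisfies $u\le0$ and $\theta_u=\theta_{u_\infty}+\e\omega\ge\e\omega$.
\end{prv}

\section{Proof of Theorem \ref{main}}

Call a class \emph{numerically positive} if it satisfies the inequalities of Theorem \ref{main}. K\"ahler classes are clearly numerically positive. For the converse, we prove the following statement by Noetherian induction on the algebraic subset $Z\subset X$:
\begin{center}
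\emph{Every numerically positive class is K\"ahler along $Z$.}
\end{center}
The theorem is the case $Z=X$.

If $Z$ is finite, the statement follows from Lemma \ref{normal}. Otherwise, assume it for all proper algebraic subsets of $Z$. Choose a component $V$ of $Z$ of dimension $d\ge1$, and take $\Om\subset V$ as in Section \ref{chart}. Let $\alpha$ be numerically positive.

\subsection{Case where $\alpha+th$ is K\"ahler along $Z$ for all $t>0$}\label{nef}

Since $\alpha^d\cdot V>0$, there is $\e>0$ with
$$(\alpha+4\e h)^d\cdot V<2\,(\alpha+\e h)^d\cdot V.$$
Choose $\theta\in\alpha$ such that $\theta+\e\omega$ is positive along $Z$. Apply Proposition \ref{big} to the form $\theta+\e\omega$ and the number $3\e$. This gives $u\le0$ on $\Om$ with $\theta+\e\omega+dd^cu\ge3\e\omega$, that is, $\theta_u\ge2\e\omega$. By the induction hypothesis and Lemma \ref{glue}, $\alpha$ is K\"ahler along $Z$.

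\subsection{End of the proof of Theorem \ref{main}}

The class $\alpha+th$ is numerically positive for all $t\ge0$. Indeed, let $W$ be an irreducible subvariety of dimension $k$, and let $0\le q\le k$. Then $h^{k-q}\cdot W$ is the class of a nonzero effective $q$-cycle, namely a general linear section of $W$. Hence $\alpha^q\cdot h^{k-q}\cdot W>0$, and it suffices to expand $(\alpha+th)^k\cdot W$.

Let $I$ be the set of $t\in\R$ such that $\alpha+th$ is K\"ahler along $Z$. It contains all large $t$, it is stable under increasing $t$, and it is open because $Z$ is compact. If $0\notin I$, then $I=(t_0,\infty)$ with $t_0\ge0$. Section \ref{nef}, applied to $\alpha+t_0h$, then gives $t_0\in I$, a contradiction. So $\alpha$ is K\"ahler along $Z$, and the induction is complete. \hfill$\square$

\end{document}
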